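# Unconstrained Adaptive Submodular Maximization: 1/e Is Optimal Even under Pointwise Submodularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In adaptive submodular maximization, a policy selects items one at a time and observes the random state of each item it selects. For non-negative objectives that need not be monotone, the best known approximation ratio is $1/e$, even when there is no constraint. In contrast, deterministic unconstrained instances admit a $1/2$-approximation.

We show that this gap is inherent. Improving over $1/e$ by a constant requires exponentially many queries in the unconstrained problem. This holds even if every realization of the objective is itself submodular, and even if the algorithm may sample from arbitrary posterior distributions. We also show that the optimal ratio drops to $1/4$ when only the realizations are assumed to be submodular.

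## 1 Introduction

Many selection problems provide feedback while the solution is being built. A sensor reveals whether it works once it is deployed, and a data point reveals its label once it is queried. Golovin and Krause [GK11] introduced adaptive submodularity to capture diminishing returns in such problems. For monotone objectives under a cardinality constraint, they showed that the greedy policy keeps its classical guarantee of $1-1/e$. Thus, in this case feedback has no effect on the best achievable ratio. We ask whether the same is true for the most basic non-monotone problem, in which any set of items may be selected.

### 1.1 Maximizing Non-monotone Objectives

An instance consists of a set $\mathcal N$ of $n$ items, a prior $p$ over *realizations* $\phi$, which assign a state to every item, and an objective $f(S,\phi)\ge 0$. A realization $\Phi$ is drawn from $p$. A *policy* selects items irrevocably, and it sees the state $\Phi_u$ after selecting $u$. Its value is $\mathbb E[f(S,\Phi)]$, where $S$ is its final set. We denote by $OPT$ the largest value of a policy.

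A *partial realization* $\psi$ assigns states to the items of a set $S$, called its domain. The expected marginal of $u\notin S$ is
$$\Delta(u\mid\psi)=\mathbb E[f(S+u,\Phi)-f(S,\Phi)\mid \Phi_S=\psi].$$
Two notions of submodularity are standard, and neither implies the other.

- The instance is *adaptive submodular* if $\Delta(u\mid\psi)\ge\Delta(u\mid\psi')$ whenever $\psi'$ extends $\psi$, has positive probability and does not contain $u$ in its domain.
- It is *pointwise submodular* if $f(\cdot,\phi)$ is submodular for every $\phi$.

The deterministic case is well understood. Without a constraint, the double greedy algorithm achieves $1/2$ [BFNS15], and this is optimal [FMV11]. Under a cardinality constraint, random greedy achieves $1/e$ [BFNS14]. That ratio has been improved several times, recently to $0.401$ [BF24] and then to more than $0.46$ [AD26].

None of these improvements has been carried over to the adaptive setting. Gotovos, Karbasi and Krause [GKK15] proved that an adaptive version of random greedy achieves $1/e$ under a cardinality constraint when both notions of submodularity hold. Tang [T21] removed the pointwise assumption. Smaller constants are known for more general constraints [AFL+20, T22]. To the best of our knowledge, the optimal ratio of the unconstrained problem was only known to lie between $1/e$ and the bound of $1/2$ inherited from deterministic instances.

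### 1.2 Our Contribution

Our main result closes this gap. It holds for algorithms with unlimited running time and with the strong oracle access described in Section 2.

**Theorem 1.1.** *For every $\varepsilon>0$ there is $\gamma>0$ such that the following holds for infinitely many $n$. For every randomized algorithm making at most $2^{\gamma n}$ queries, there is an unconstrained instance on $n$ items that is non-negative, adaptive submodular and pointwise submodular, and on which the value of the algorithm is at most $(1/e+\varepsilon)\cdot OPT$.*

Hence double greedy has no adaptive counterpart, and the policy of [GKK15] is optimal under the very assumptions for which it was designed. We also determine the optimal ratio when adaptive submodularity is dropped.

**Theorem 1.2.** *For unconstrained instances that are only required to be non-negative and pointwise submodular, the statement of Theorem 1.1 holds with $1/4$ in place of $1/e$.*

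Both bounds are matched by known algorithms (Theorem 2.1). Our priors are strongly correlated, and we make no claim about independent states.

The instance behind Theorem 1.1 places the items along a hidden line. In expectation, a maximal run of $a$ selected items is worth the harmonic number $H_a$. Selecting a fraction $x$ of the items blindly therefore earns about $-(1-x)\ln(1-x)\le 1/e$ per item. A policy that holds a secret key always learns the first unselected item of the line. It can sweep the line from left to right, and this earns about $1$ per item.

The difficulty is to make this instance adaptive submodular. Marginals depend on the density of selected items in the unswept part of the line, and this density may decrease during a sweep. We therefore set aside a few items as a *clock*, and we add a random linear term to the objective. This term is typically tiny, and being linear it preserves pointwise submodularity. Its posterior mean, however, cancels the density and replaces it by the fraction of selected clock items, which never decreases.

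The key is hidden using secret sharing [S79]. Golovin and Krause [GK11] used secret sharing to prove hardness for budgeted instances that are *not* adaptive submodular. The argument that queries miss a hidden random set follows the pattern of [FMV11].

## 2 Preliminaries

An algorithm is given $\mathcal N$ and the set of possible states, and it accesses the instance through queries. A query is a pair $(\psi,T)$, where $\psi$ is any partial realization and $T\subseteq\mathcal N$. The answer is the probability of $\psi$. If this probability is positive, the answer also includes $\mathbb E[f(T,\Phi)\mid\psi]$ and a fresh sample from $p(\cdot\mid\psi)$. Such queries subsume the usual oracles for $f(S,\phi)$ and $\Delta(u\mid\psi)$. On any fixed instance, an algorithm is a randomized policy.

**Theorem 2.1.**
1. *([T21, Theorem 1], with cardinality bound $n$.) On non-negative adaptive submodular instances, adaptive random greedy has value at least $OPT/e$ and makes $O(n^2)$ queries.*
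2. *([FMV11].) For a non-negative submodular function, a uniformly random set has expected value at least $1/4$ of the maximum. Thus, on non-negative pointwise submodular instances, it has value at least $OPT/4$.*

We write $g(u\mid S)=g(S+u)-g(S)$ and $(a)_j=a(a-1)\cdots(a-j+1)$. We also write $H_a=\sum_{j=1}^a 1/j$, with $H_0=0$.

We use two standard facts. Non-negative, non-decreasing supermodular set functions are closed under sums and products. A convex non-decreasing function of such a set function is supermodular.

**Lemma 2.2.** *Mark a uniformly random set of $k$ out of $\ell$ consecutive positions. The unmarked positions form $k+1$ gaps, which may be empty. The length $a$ of each gap obeys*
$$\mathbb E[H_a]=\sum_{j=1}^{\ell}\frac1j\Pr[\text{the first $j$ positions are unmarked}]=H_\ell-H_k .$$

*Proof.* The gap lengths are exchangeable, which gives the first equality. The $j$-th probability is $(\ell-k)_j/(\ell)_j$, so the sum vanishes for $k=\ell$. Replacing $k$ by $k-1$ increases the $j$-th term by $(\ell-k)_{j-1}/(\ell)_j$. This is $1/k$ times the probability that the first marked position is $j$, so the sum increases by $1/k$. ∎

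## 3 Main Reduction

Our proofs have two components: a way to hide a key, and an instance in which the key is valuable.

Fix an integer $D\le n/2$ and let $t=n-D$. A *key* is a set $K$ of $D$ items. A set $S$ is *unlocked* if $K\subseteq S$ or $|S|\ge t$, and it is *locked* otherwise.

A *keyed instance* consists of set functions $f_\theta$ and the following jointly distributed, finitely supported random variables:

- a parameter $\theta$;
- an *open label* $O_u$ for every item $u$;
- a *secret* bit string $X$.

Their distribution does not depend on $K$. The value $f_\theta(S)$ may depend on $K$, but only through whether $S$ is unlocked.

A random realization $\Phi$ *implements* the key $K$ if, for every $S$, observing $\Phi_S$ is equivalent to observing

- $O_S$ if $S$ is locked, and
- $(O_S,X)$ if $S$ is unlocked,

in both cases together with noise that is independent of $(\theta,O,X)$.

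We then obtain an ordinary instance by setting $f(S,\phi)=\mathbb E[f_\theta(S)\mid\Phi=\phi]$, and $f(S,\phi)=0$ outside the support. If every $f_\theta$ is non-negative and submodular, then so is every $f(\cdot,\phi)$. Expected marginals and values of policies can be computed with $f_\theta$ in place of $f$.

We say that a policy *finds the key* if at some point its set is unlocked and has fewer than $t$ items. The first component is proved in Appendix A.

**Lemma 3.1.** *Let $\delta>0$ and $\gamma=\delta^2/4$, and let $n$ be large enough in terms of $\delta$. Consider a keyed instance with $\delta n\le D\le n/2$ and an algorithm making at most $2^{\gamma n}$ queries. There is a key, and a prior implementing it, for which the algorithm finds the key with probability at most $2^{-\gamma n}$.*

The second component is our main technical contribution, and it is proved in Section 4.

**Theorem 3.2.** *For every $\varepsilon>0$ there is $\delta>0$ such that, for infinitely many $n$, there is a keyed instance with $\delta n\le D\le n/2$ having the following properties for every key and every implementation of it.*

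1. *The instance is non-negative, pointwise submodular and adaptive submodular.*
2. *$OPT\ge(1-\varepsilon)n$.*
3. *A policy that finds the key with probability $q$ has value at most $(1/e+\varepsilon+q)n$.*

*Proof of Theorem 1.1.* Apply Lemma 3.1 to the keyed instance of Theorem 3.2. The ratio of the algorithm is at most $(1/e+\varepsilon+2^{-\gamma n})/(1-\varepsilon)$. The theorem follows by rescaling $\varepsilon$. ∎

*Proof of Theorem 1.2.* Let $D=\lceil\delta n\rceil$, let $\theta=X$ be a uniformly random subset of $\mathcal N$, and let the open labels be empty. Define
$$f_\theta(S)=|S\cap\theta|\cdot|\mathcal N\setminus(S\cup\theta)|.$$
This is a directed cut function, so it is non-negative and submodular. Selecting $K$ and then the rest of $\theta$ shows that $OPT\ge n(n-1)/4-nD$.

While its set $S$ is locked, a policy knows nothing about $\theta$, so the conditional value of $S$ is $|S|(n-|S|)/4\le n^2/16$. If the policy reaches an unlocked set without finding the key, then its final set has at least $t$ items and value at most $nD$. By Lemma 3.1, there is thus an instance on which the algorithm has value at most $n^2/16+nD+2^{-\gamma n}n^2$. Taking $\delta$ small completes the proof. ∎

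## 4 The Line and the Clock

This section proves Theorem 3.2. We choose three parameters in order:

1. $\delta\le 1/100$, with $1/\delta$ an integer;
2. an integer $\Lambda$, large in terms of $\delta$;
3. a multiple $M$ of $\delta^{-2}$, large in terms of both.

Let
$$D=\delta M,\qquad n=M-D,\qquad d_0=\delta^2M,\qquad \lambda=1+3/d_0,\qquad w=M/\delta .$$
We assume in particular that $d_0\ge2\Lambda$ and $\lambda\le3/2$.

### 4.1 The Instance

There are $M$ positions. Positions $1,\dots,M-\Lambda$ form the *line*, and the other $\Lambda$ form the *clock*. The $n$ items and $D$ dummy objects, called *voids*, are placed in these positions by a uniformly random bijection. Voids cannot be selected. Independently, we draw bits $\beta_1,\dots,\beta_{M-\Lambda+1}$, each equal to $1$ with probability $1/w$. The parameter $\theta$ consists of the placement and these bits.

Let $L$ be the set of items in the clock, and let $d_L$ be the number of voids in it. The $(D-d_0)$-th void of the line is called *terminal*. Given a set $S$, we use the following terms.

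- A position is *empty* if it holds a void or an item outside $S$.
- The *head* $\tau=\tau(S)$ is the first position that holds an item outside $S$ or the terminal void.
- $V(S)$ is the number of voids in positions $1,\dots,\tau$.
- $r(S)=\Lambda-|S\cap L|$ is the number of empty clock positions.

**Labels and secret.** The *record* of a line position $i$ is a fixed-length bit string that specifies $\beta_i$ and the object in position $i$. The open label $O_u$ specifies whether $u\in L$. It also contains an independent uniformly random string $\xi_{u,i}$ for every line position $i$.

The secret is $X=(X_1,\dots,X_{M-\Lambda})$. For $i$ up to and including the terminal position, $X_i$ is the XOR of the record of $i$ with the strings $\xi_{u,i}$ of all items $u$ placed before $i$. For larger $i$, it is a fresh uniformly random string.

**Observation 4.1.** *A locked set $S$ reveals about $\theta$ exactly the set $S\cap L$. An unlocked set reveals exactly $S\cap L$ and the records of positions $1,\dots,\tau(S)$.*

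*Proof.* The first claim is immediate. Given $X$ and $O_S$, the records up to the head can be decoded one after another. Each later $X_i$ is either fresh or masked by $\xi_{u,i}$, where $u\notin S$ is the item at the head. Hence these strings are independent noise. ∎

The objective is built from four ingredients.

**The reward.** For a line position $i$, let $s_i=1$ if it holds a void or an item of $S$. Let $g_i=1$ if it holds an item of $S$ or if $i<\tau(S)$. Otherwise these indicators are $0$. We set $s_i=g_i=1$ for $i\le0$, and $g_{M-\Lambda+1}=0$. Define
$$h_i(S)=s_{i-1}-\sum_{j\ge1}\frac{g_{i-j}\,g_{i-j+1}\cdots g_i}{j(j+1)},\qquad R(S)=w\sum_{i=1}^{M-\Lambda+1}\beta_i\,h_i(S).$$
Each $g_i$ is either identically $0$ or the indicator that $S$ contains some fixed set. Hence $h_i$ is submodular. It is also non-negative, since $g_{i-1}\le s_{i-1}$ and $\sum_j 1/(j(j+1))=1$.

A *run* is a maximal interval of line positions holding items of $S$. We have $h_i=0$ for $i<\tau$, and $h_\tau=1$. After the head, a run of length $a$ contributes $\sum_{j=1}^{a-1}\frac1{j+1}+1=H_a$. Therefore
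$$\sum_{i>\tau}h_i(S)=\#\{\text{voids in line positions}\ge\tau\}+\sum_{\text{runs after }\tau}H_{\text{length}} .\tag{1}$$

**The linear term.** The voids of the line split it into gaps. Let $a_1,\dots,a_\Lambda$ be the lengths of the last $\Lambda$ of these gaps, and let
$$\mu=H_{d_L}-H_\Lambda+\frac1\Lambda\sum_{j=1}^\Lambda H_{a_j}.$$

**The gate.** Let $U(S)$ indicate that $S$ is unlocked, and let $W=1+H_n-H_D$. Define
$$G(S)=U(S)\,(1+H_n-H_{n-|S|})+W\big[(|S|-t+1)^++(|S|-t)^+\big].$$

**Lemma 4.2.** *The function $G$ is non-decreasing and supermodular, and it vanishes on locked sets. If $S$ is locked, $S+v$ is unlocked and $u\notin S+v$, then*
$$G(S+v)\ge1\qquad\text{and}\qquad G(u\mid S+v)\ge G(u\mid S)+\frac1{n-|S|}.$$

*Proof.* Only supermodularity and the last inequality need an argument. We begin with the inequality. If $S+u$ is locked, then $G(u\mid S)=0$ and $G(u\mid S+v)\ge1/(n-|S|-1)$. If $S+u$ is unlocked, then $|S|=t-1$, since otherwise $K\subseteq(S+u)\cap(S+v)=S$. In this case $G(u\mid S)=2W$ and $G(u\mid S+v)=2W+1/(n-t)$.

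By the symmetry between $u$ and $v$, two cases remain for supermodularity. If $S$, $S+u$ and $S+v$ are all locked, then $G(u\mid S)=0\le G(u\mid S+v)$. If $S$ is unlocked, then $G$ is a convex function of the cardinality on the supersets of $S$. ∎

**The penalty.** Let
$$\Pi(S)=\frac{M\,\lambda^{|S|+V(S)+6G(S)}}{\delta^2\,(r(S)+1)} .$$
The function $V$ is a sum of indicators that $S$ contains a fixed set. Thus $\Pi$ is non-decreasing and supermodular by the facts in Section 2.

Finally, let $c=4+2\ln(1/\delta)$ and $Z=|\mu|n+\Pi(\mathcal N)+c\,G(\mathcal N)$. The objective is
$$f_\theta(S)=R(S)+|S\cap L|+\mu|S|-\Pi(S)-c\,G(S)+Z .$$
Every $f_\theta$ is submodular and obeys
$$0\le R(S)\le f_\theta(S)\le R(S)+\Lambda+2Z.\tag{2}$$

### 4.2 The Expected Marginals

Fix a partial realization $\psi$ with domain $S$. If $S$ is unlocked, let $\tau=\tau(S)$ and $x=|S|+V(S)+6G(S)$. If $S$ is locked, then the true head is unknown, and we use a *virtual head* $\tau=0$ together with $x=|S|$.

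The following parameters are determined by $\psi$:

- $\ell$, the number of line positions after $\tau$;
- $k$, the number of empty positions among them;
- $r=r(S)$ and $b=k+r$;
- $d$, the number of voids in the $b$ positions counted by $k$ and $r$.

We call these $b$ positions *hidden*. They hold the $d$ voids and all unselected items other than the item at $\tau$. We call the latter items *blind*. Note that $b\ge d\ge d_0$ and $k\ge d-\Lambda\ge d_0/2$.

By Observation 4.1, conditioned on $\psi$ the following three things are independent.

- The $k$ hidden line positions, which form a uniformly random subset of the $\ell$ positions.
- The assignment of the voids and the blind items to the hidden positions, which is a uniformly random bijection.
- The bits $\beta_i$ for $i>\tau$, which keep their prior distribution.

Let $\pi_j=(b-d)_j/(b)_j$, interpreted as $0$ for $j>b-d$. This is the probability that $j$ given hidden positions all hold items. Define
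$$\Psi=H_\ell-H_k,\qquad Q=1-H_\Lambda+H_r+\sum_{j>r}\frac{\pi_j}{j}.$$
The next lemma is the cancellation described in Section 1.2.

**Lemma 4.3.** $\mathbb E[\mu\mid\psi]=Q-1+\Psi$.

*Proof.* Given $d_L$, the line has $d-d_L\ge\Lambda$ voids after $\tau$, and their positions are uniformly random. Lemma 2.2 therefore gives $\mathbb E[H_{a_j}\mid\psi,d_L]=H_\ell-H_{d-d_L}$.

Next, apply the second equality of Lemma 2.2 to the hidden clock positions and, separately, to the hidden line positions, with the voids as marks. Averaging over $d_L$ yields
$$\mathbb E[H_{d_L}\mid\psi]=H_r-\sum_{j\le r}\frac{\pi_j}j,\qquad \mathbb E[H_{d-d_L}\mid\psi]=H_k-\sum_{j\le k}\frac{\pi_j}j .$$
The lemma follows because $k\ge r$, and because $\pi_j=0$ for $j>k\ge b-d$. ∎

We now describe how the head advances. Suppose that $\tau$ is virtual or holds an item, so that $d>d_0$. Scan the hidden line positions in order until reaching an item or the terminal void. Let $I$ be the number of positions scanned, and let $J\in\{I-1,I\}$ be the number of voids among them. The terminal void is the $(d-d_0)$-th void after $\tau$. Thus, with $\nu_j(b)=(d)_j/(b)_j$,
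$$\kappa(b):=\mathbb E[I]=\sum_{j=0}^{d-d_0-1}\nu_j(b),\qquad \rho(b):=\mathbb E[\lambda^J]=1+(\lambda-1)\sum_{j=1}^{d-d_0}\lambda^{j-1}\nu_j(b).$$
For fixed $d$, both $\kappa$ and $\rho$ are non-increasing and convex in $b$, since every $\nu_j$ is.

Fix an item $u\notin S$. Let $\iota=1$ if $r\ge1$, and $\iota=0$ otherwise. Define
$$\eta=\lambda^{1+6G(u\mid S)},\qquad Y=\frac{M\lambda^x}{\delta^2(r+1)},\qquad \Gamma=Y\Big(\eta\Big(1+\frac\iota b\Big)-1\Big),$$
$$B=Q+\frac rb\Psi-\Gamma-c\,G(u\mid S).$$

**Lemma 4.4.** *The expected marginal of $u$ is as follows.*

1. *If $S$ is unlocked and $u$ is blind, then $\Delta(u\mid\psi)=B$.*
2. *If $S$ is unlocked and $u$ is at the head, then*
$$\Delta(u\mid\psi)=Q-(\kappa(b)-1)(\Psi+1)-Y(\eta\rho(b)-1)-c\,G(u\mid S)-w\beta_\tau .$$
3. *If $S$ is locked, then $\Delta(u\mid\psi)=B-E_1-E_2$, where*
$$E_1=(\kappa(b-1)-\kappa(b))(\Psi+1)+\frac{\kappa(b-1)}b,$$
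$$E_2=\Gamma\,(\rho(b-1)-1)+Y\,(\rho(b-1)-\rho(b)).$$

*In all three cases $\mathbb E[R(u\mid S)\mid\psi]\le1$.*

*Proof.* In every case the linear term contributes $Q-1+\Psi$, and the gate contributes $-c\,G(u\mid S)$. For $i>\tau$ we may replace $w\beta_i$ by its mean, which is $1$.

*Case 1.* Selecting $u$ does not move the head. With probability $k/b$, the item $u$ is in the line. By (1) and Lemma 2.2, the expected reward then changes by
$$k(H_\ell-H_{k-1})-(k+1)(H_\ell-H_k)=1-\Psi .$$
With probability $r/b$, the item is in the clock, and $|S\cap L|$ grows by $1$. These two terms together contribute $1-\Psi+(r/b)\Psi$.

The expectation of $1/(r(S+u)+1)$ is $(1+\iota/b)/(r+1)$. Hence the expected increase of $\Pi$ is $\Gamma$. Adding up the contributions gives $B$.

*Case 2.* The term $w\beta_\tau$ is lost. The sum $\sum_{i>\tau}h_i$ gains $1$ at the new head. By (1), it loses $I-1$ voids and the runs that fill the first $I$ gaps between hidden positions. Since $I$ is independent of the gap lengths, the expected change of this sum is
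$$2-\kappa(b)(\Psi+1)=1-\Psi-(\kappa(b)-1)(\Psi+1).\tag{3}$$
The penalty is multiplied by $\eta\lambda^J$, so its expected increase is $Y(\eta\rho(b)-1)$.

*Case 3.* The true head is found by scanning from the virtual head. By the computation in (3), $\mathbb E[R(S)\mid\psi]$ equals $2-\kappa(b)(\Psi+1)$ plus the expectation of the right-hand side of (1) for $\tau=0$.

Now add $u$. The expectation of the right-hand side of (1) changes as in Case 1. The parameter $b$ becomes $b-1$, and $\Psi$ grows by $1/k$ with probability $k/b$. This gives the correction $-E_1$.

Similarly, the expected penalty changes from $Y\rho(b)$ to $Y\eta(1+\iota/b)\rho(b-1)$. The difference is $\Gamma+E_2$.

The last claim follows from these computations, since $\Psi\ge0$, $\kappa\ge1$ and $E_1\ge0$. ∎

### 4.3 Adaptive Submodularity

We regard $B$ as a function of the parameters and consider three kinds of *moves*.

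- In a *line move*, $k$ and $b$ decrease by $1$, and $x$ increases by at least $1$.
- In a *clock move*, $r$ and $b$ decrease by $1$, and $x$ increases by at least $1$.
- In a *head move*, $k$ and $b$ decrease by some $I\ge1$, and $d$ decreases by some $J\in\{I-1,I\}$. Moreover, $\ell$ decreases, and $x$ increases by at least $1+J$.

In each move $G(u\mid S)$, and thus also $\eta$, may increase but not decrease. The other parameters stay fixed.

**Lemma 4.5.** *No move increases $B$ or decreases $\Gamma$. Line moves and clock moves do not increase $Q$.*

*Proof.* When $b$ decreases and $d$ is fixed, no $\pi_j$ increases. Decreasing $r$ replaces the term $1/r$ of $Q$ by $\pi_r/r$. This proves the claim about $Q$.

Consider a clock move. The term $(r/b)\Psi$ does not increase. If $r\ge2$, then both factors of $\Gamma$ increase. If $r=1$, then $Y$ at least doubles, and
$$2(\eta-1)\ge\eta(1+1/b)-1$$
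because $\eta\ge\lambda\ge1+3/b$. So $\Gamma$ does not decrease, and $B$ does not increase.

Consider now a head move, or a line move, for which we set $I=1$ and $J=0$. Since $x$ grows by at least $I$ and $\Gamma\ge(\lambda-1)Y$, the value of $\Gamma$ grows by at least
$$I(\lambda-1)^2\,Y\ \ge\ \frac{9I}{\delta^6M(r+1)} .\tag{4}$$

The quantity $Q$ can grow only in the $J$ unit steps of the form $(b,d)\to(b-1,d-1)$. After such a step, the new probabilities $\pi'_j$ obey $\pi'_j-\pi_j=j\pi'_j/b$ and $\pi'_j\le(1-\delta^2)^j$. Thus each such step increases $Q$ by at most
$$\frac1b\sum_{j>r}(1-\delta^2)^j\le\frac{(1-\delta^2)^{r+1}}{\delta^4M}\le\frac1{\delta^6M(r+1)} .$$

Finally, $b\ge k\ge\delta^2M/2$ both before and after the move. Hence $\Psi\le\ln(2/\delta^2)$, and $\Psi$ grows by at most $2I/(\delta^2M)$. It follows that $(r/b)\Psi$ grows by $O(I/M^2)$, where the hidden constant depends only on $\delta$ and $\Lambda$. As $r\le\Lambda$, for large $M$ the increase (4) exceeds the total increase of $Q+(r/b)\Psi$. ∎

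**Lemma 4.6.** *The instance is adaptive submodular.*

*Proof.* It suffices to compare $\psi$ with an extension $\psi'$ by a single item $v\ne u$. By Lemma 4.2, $G(u\mid S+v)\ge G(u\mid S)$.

Whenever the head holds an item, $\rho(b)\ge1+(\lambda-1)d/b\ge1+1/b$. Thus the expression in Case 2 of Lemma 4.4 is at most $B$. Consequently,
$$\Delta(u\mid\psi)\le B\quad\text{whenever the domain of $\psi$ is unlocked.}\tag{5}$$
There are four cases.

*$S$ is unlocked and $u$ is blind.* Adding $v$ is one of the three moves. The claim follows from Lemma 4.5 and from (5) applied to $\psi'$.

*$S$ is unlocked and $u$ is at the head.* Adding $v$ is a line move or a clock move, and $u$ remains at the head. The quantity $Q$ does not increase, and none of $\kappa,\Psi,Y,\eta,\rho$ decreases. The claim follows from Case 2 of Lemma 4.4.

*$S$ and $S+v$ are both locked.* Adding $v$ is a line move or a clock move, so $B$ does not increase. None of $\Psi,Y,\Gamma$ decreases. Since $\kappa$ and $\rho$ are non-increasing and convex, neither $E_1$ nor $E_2$ decreases.

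*$S$ is locked and $S+v$ is unlocked.* We first bound $E_1$ and $E_2$ at $\psi$. Here $d=D$ and $b=D+n-|S|\ge2D+1$. Therefore
$$\nu_j(b-1)\le2^{-j},\qquad \nu_j(b-1)-\nu_j(b)=\frac jb\,\nu_j(b-1),\qquad \Psi\le\ln(1/\delta).$$
Summing over $j$, and using $\lambda\le3/2$, gives
$$\kappa(b-1)\le2,\qquad \kappa(b-1)-\kappa(b)\le\frac2b,$$
$$\rho(b-1)-1\le2(\lambda-1),\qquad \rho(b-1)-\rho(b)\le\frac{8(\lambda-1)}b .$$
Since $(\lambda-1)Y\le\Gamma$ and $3/b\le\lambda-1$, we obtain
$$E_1\le\frac c{n-|S|},\qquad E_2\le5(\lambda-1)\Gamma.\tag{6}$$

The parameters of $\psi'$ arise from those of $\psi$ in three steps.

1. Make a line move or a clock move for $v$, increasing $x$ by exactly $1$.
2. Make a head move from the virtual head to the true head, increasing $x$ by exactly $1+J$.
3. Increase $x$ by the remaining $6G(S+v)-1\ge5$, and replace $G(u\mid S)$ by $G(u\mid S+v)$.

The first two steps do not increase $B$ or decrease $\Gamma$. By Lemma 4.2, the third step decreases $B$ by at least $5(\lambda-1)\Gamma+c/(n-|S|)$, where $\Gamma$ is the value at $\psi$. By (6), this is at least $E_1+E_2$. Applying (5) to $\psi'$ completes the proof. ∎

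### 4.4 The Values of Policies

It remains to compare policies with and without the key. We first show that the terms added to $R$ are cheap.

**Lemma 4.7.** *For large enough $\Lambda$ and $M$, we have $\mathbb E[Z]=O(\delta\ln^2(1/\delta))\cdot M$, with an absolute constant.*

*Proof.* For large $M$,
$$G(\mathcal N)\le3\delta(1+\ln(1/\delta))M\le M.$$
This gives the required bound on $c\,G(\mathcal N)$. It also gives
$$\Pi(\mathcal N)\le\frac{\delta^{-2}e^{21/\delta^2}M}{d_L+1}.$$

Fix $\Lambda$ and let $M\to\infty$. Then $d_L$ converges in distribution to $\mathrm{Bin}(\Lambda,\delta)$. The lengths $a_j$ converge to independent variables with $\Pr[a_j\ge i]=(1-\delta)^i$. Their tails are uniformly exponential, so the relevant expectations converge as well.

In the limit, $\mathbb E[1/(d_L+1)]\le1/(\delta(\Lambda+1))$ and $\mathbb E[H_{a_j}]=\ln(1/\delta)$. By the law of large numbers, both $H_\Lambda-H_{d_L}$ and $\frac1\Lambda\sum_jH_{a_j}$ tend to $\ln(1/\delta)$ in $L^1$ as $\Lambda\to\infty$. Hence, for large $\Lambda$ and then large $M$, we have $\mathbb E[|\mu|n+\Pi(\mathcal N)]\le\delta M$. ∎

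**Lemma 4.8.** $OPT\ge(1-4\delta)M$.

*Proof.* Consider the policy that first selects $K$. It then keeps selecting the item at the head, and it stops when the head is the terminal void or $\beta_\tau=1$. If it stops with $\beta_\tau=1$, then $f_\theta\ge R\ge w$.

Let $N$ be the number of items outside $K$ that precede the terminal void. Then
$$\mathbb E[N]\ge \frac{n(D-d_0)}{D+1}-D.$$
Given the placement, the policy stops with $\beta_\tau=1$ with probability at least $1-(1-1/w)^N\ge(1-\delta)N/w$. Its value is thus at least $(1-\delta)\mathbb E[N]$, which is at least $(1-4\delta)M$ for large $M$. ∎

**Lemma 4.9.** *If a policy finds the key with probability $q$, then its final set $S^*$ obeys*
$$\mathbb E[R(S^*)]\le M/e+2D+3+qn.$$

*Proof.* Let $S^\circ$ be the last locked set held by the policy. Whether a selection unlocks the current set is known before the selection is made, so $S^\circ$ is reached at a stopping time. By (1) and Lemma 2.2, for every $\psi$ with a locked domain $S$,
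$$\mathbb E[R(S)\mid\psi]\le1+D+(k+1)(H_\ell-H_k)\le2+D+(k+1)\ln\frac M{k+1}\le2+D+\frac Me .$$
By Lemma 4.4, each selection made after $S^\circ$ increases $R$ by at most $1$ in conditional expectation. There are at most $D+1$ such selections if the policy does not find the key, and at most $n$ if it does. ∎

*Proof of Theorem 3.2.* We have already seen that every $f_\theta$ is non-negative and submodular, so Property 1 follows from Lemma 4.6. Recall that $n=(1-\delta)M$, and choose $\delta$ small in terms of $\varepsilon$. Property 2 follows from Lemma 4.8. Property 3 follows from (2) and Lemmata 4.7 and 4.9. ∎

## A Proof of Lemma 3.1

**The prior.** Append $2n$ independent uniformly random bits to $X$. View the result, still denoted by $X$, as an element of a field $\mathbb F$ of characteristic $2$, so that $|\mathbb F|\ge2^{2n}$. Fix Vandermonde vectors $a_u\in\mathbb F^t$ for $u\in\mathcal N$. Any $t$ of them are linearly independent.

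The prior is specified by a key $K$, a vector $a_0=\sum_{u\in K}\alpha_ua_u$, and a permutation $\sigma$ of $\mathbb F$. To draw a realization, draw $(\theta,O,X)$ and an independent uniformly random *seed* $z\in\mathbb F^t$. Then let
$$\Phi_u=(O_u,\ y_u,\ C),\qquad\text{where}\quad y_u=\langle a_u,z\rangle,\quad C=X+\sigma(\langle a_0,z\rangle).$$

Call $a_0$ *good* if it lies outside the span of $\{a_u:u\in S\}$ for every locked $S$. A good $a_0$ implements $K$:

- If $S$ is locked, then $(y_S,\langle a_0,z\rangle)$ is uniformly distributed. Hence $(y_S,C)$ is independent of $(\theta,O,X)$.
- If $S$ is unlocked, then $y_S$ determines $\langle a_0,z\rangle$. Hence $\Phi_S$ is equivalent to $(O_S,X,y_S)$.

We choose $K$, the coefficients $\alpha_u$ and $\sigma$ uniformly at random. For a locked $S$ and an item $u\in K\setminus S$, the vector $a_u$ lies outside the span of $\{a_v:v\in S\}$. By the union bound, $a_0$ is good with probability at least $1-2^n/|\mathbb F|\ge1-2^{-n}$.

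**Answering queries.** We treat the drawing of the true realization as one more query, with an empty $\psi$. Suppose that $a_0$ is good, and consider a query $(\psi,T)$ with domain $S$. If the copies of $C$ in $\psi$ disagree, then $\psi$ has probability $0$. Otherwise, suppose that neither $S$ nor $T$ is an unlocked set of fewer than $t$ items. Then the query can be answered as follows.

- If $|S|\ge t$, solve for $z$ from $y_S$, and report probability $0$ if there is no solution. Perform a *forward step*: evaluate $\sigma(\langle a_0,z\rangle)$. This gives $X$, and the answer is computed from the distribution of the keyed instance.
- If $|S|<t$, the probability and the expectation are computed from $O_S$ and $T$ alone. To sample, draw $(\theta,O,X)$ given $O_S$, and also a uniformly random $C$ if $S=\varnothing$. Then perform an *inverse step*: draw $z$ uniformly subject to $y_S$ and to $\sigma(\langle a_0,z\rangle)=C-X$.

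Apart from the forward and inverse steps, this procedure does not use $K$, $a_0$ or $\sigma$.

**An ideal experiment.** Run the algorithm against this procedure, treating all sets of fewer than $t$ items as locked. Replace the two steps by operations on a table of (seed, value) entries.

- A forward step returns the stored value of $z$ if there is one. Otherwise it stores and returns a fresh uniformly random value.
- An inverse step draws $z$ uniformly subject to $y_S$ only, and stores $(z,C-X)$.

This experiment is independent of $K$ and $a_0$. We say that it *fails* if one of the following happens.

1. A set of fewer than $t$ items contains $K$ and is either held by the algorithm or used as $S$ or $T$ in a query.
2. Two table entries have the same value or the same product $\langle a_0,z\rangle$.

Fix $K$ and a good $a_0$, and reveal $\sigma$ lazily in the real experiment. As long as no failure has occurred, a forward step on a new product returns a uniformly random unused value. An inverse step on an unused value returns a uniformly random seed among those that agree with $y_S$ and have an unused product. Here we use the fact that $\langle a_0,z\rangle$ is uniform given $y_S$.

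In both cases, the real distribution is the ideal one conditioned on avoiding failure 2. Hence the two experiments can be coupled to agree until the ideal one fails. In particular, under this coupling the algorithm finds the key only if the ideal experiment fails.

**The probability of failure.** Let $m\le2^{\gamma n}+1$ be the number of queries. A fixed set of fewer than $t$ items contains $K$ with probability at most
$$(t/n)^D\le e^{-\delta^2n}.$$
Failure 1 involves at most $2m+n$ sets.

For failure 2, consider a pair of entries.

- Their values agree with probability at most $2^{-2n}$, because the later value contains $2n$ fresh uniformly random bits.
- Their seeds agree with probability at most $1/|\mathbb F|$. Indeed, a forward step stores only new seeds, and an inverse step draws from an affine space of positive dimension.
- If their seeds $z$ and $z'$ differ, then the set $\{u:\langle a_u,z-z'\rangle=0\}$ has fewer than $t$ items. Unless this set contains $K$, the product $\langle a_0,z-z'\rangle$ is uniform over the choice of the coefficients $\alpha_u$.

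Thus the probability of failure is at most
$$(2m+n)\,e^{-\delta^2n}+m^2\big(e^{-\delta^2n}+3\cdot2^{-2n}\big)\le\tfrac12\cdot2^{-\gamma n}$$
for large $n$. Conditioning on $a_0$ being good at most doubles this bound. By averaging, there are $K$, a good $a_0$ and $\sigma$ for which the algorithm finds the key with probability at most $2^{-\gamma n}$. ∎
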